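\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{Hodge cycles on Hilbert schemes and Tate cycles on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We show that the Hodge conjecture for Hilbert schemes of points on very
general complex complete intersection surfaces implies open cases of Tate's
conjecture, for arbitrary surfaces over finite fields of odd characteristic.
Let $S$ be a smooth projective surface over $\FF_q$, with $q$ odd. Under this
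hypothesis, we prove that the divisor classes over $\FF_{q^2}$ never have
codimension one in the space of Tate cycles (theorem~\ref{thm:main}). The
surface need not lift to characteristic $0$. It follows that the conjecture of
Birch and Swinnerton-Dyer would hold for every Jacobian over a function field
$\FF_q(B)$ whose analytic rank over $\FF_{q^2}(B)$ is one.

The link between the two conjectures is a single Hodge cycle. Arapura
\cite[\S3]{A} showed that if a surface $X$ with $b_1=0$ has the largest
possible Hodge group, then the Hodge cycles on its powers are generated by
algebraic cycles and one antisymmetric class $\delta$, the determinant of
$H^2(X)$. This class disappears on symmetric powers, but it does not disappear
on the Hilbert schemes $X^{[n]}$. For such $X$ we verify the Hodge conjecture
for $X^{[n]}$ up to an explicit bound on $n$, and we show that beyond the
bound it is equivalent to the algebraicity of $\delta$. This part is
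unconditional, and it is a short deduction from \cite{A} and the work of
de Cataldo and Migliorini \cite{CM}.

Our original aim was to prove that $\delta$ is algebraic. We have not done so,
and the main theorem is only an implication. The problem seems to be open even
for very general K3 surfaces. Special families are treated by Varesco
\cite{Va} and Floccari \cite{Fl}, and a proof announced for all K3 surfaces
\cite{O2} has been withdrawn. The theorem gives one measure of the difficulty:
a cycle representing $\delta$ would do the work of a Heegner point for curves
of any genus.

The closest earlier result of this kind is Milne's theorem \cite{Mi2} that the
Hodge conjecture for CM abelian varieties implies Tate's conjecture for
abelian varieties over finite fields. (A proof of its hypothesis is given in
the recent preprint \cite{O1}.) That argument produces Tate cycles from Hodge
cycles on CM liftings, which are not available for a general surface. For
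elliptic curves over function fields, the case of analytic rank one is
approached unconditionally through Gross--Zagier formulas; see \cite{U1, YZ}.
Our method is to contract the specialization of $\delta$ against copies of the
graph of Frobenius until only a divisor is left. When $S$ does not lift, we
exhibit it as a component of the reduction of a complete intersection, and we
specialize $\delta$ by means of Ayoub's nearby motives \cite{Ay}.

The first section contains the linear algebra and the facts about motives that
we need. The second treats Hilbert schemes. The degeneration is constructed in
the third, and the main theorem is proved in the last.

Curves and surfaces are smooth, projective and geometrically connected unless
we say otherwise. Cohomology has coefficients in $\Q$ over $\C$, and in $\Q_l$
over other fields, where $l$ is a prime different from all the characteristics
that occur. A bar denotes extension of scalars to an algebraic closure. A very
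general member of a complex family is one lying outside a suitable countable
union of proper subvarieties of the base.

\section{Basic tools}

Given a variety $Z$, write $H(Z)=H^2(\bar Z)(1)$. Let $X$ be a surface and
$b=\dim H(X)$. By the K\"unneth formula, $\wedge^bH(X)$ is a line in
$H^{2b}(\bar X^b)(b)$. Over $\C$ it consists of Hodge cycles. We say that
\emph{$\delta(X)$ is algebraic} if this line contains the nonzero class of an
algebraic cycle with rational coefficients. There is an orthogonal
decomposition
$$H(X)=NS(X)\oplus T(X),$$
where $NS(X)$ is the span of the divisor classes on $\bar X$. The intersection
form is nondegenerate on both summands.

\begin{lemma}\label{lemma:spec}
Suppose that $\delta$ is algebraic for a very general complex complete
intersection surface of a given multidegree. Then it is algebraic for every
smooth complete intersection of this multidegree over a field $K$ with
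$\bar K\cong\C$.
\end{lemma}

\begin{proof}
The relative Hilbert scheme of the $b$th fiber power of the universal family
has countably many components, and each is proper over the base. The lines
$\wedge^bH(X_t)$ form a local system. So the set of $t$ for which
$\delta(X_t)$ is algebraic is a countable union of closed subvarieties. By
hypothesis, one of these is the whole base. Now compare Betti and $l$-adic
cohomology.
\end{proof}

Let $V$ be a vector space of dimension $b$ in characteristic $0$, with a
nondegenerate symmetric form. The form identifies a bivector
$\beta\in\wedge^2V$ with a skew adjoint endomorphism. We call the image of
this endomorphism the \emph{support} of $\beta$. The support of a vector is
the line that it spans.

\begin{lemma}\label{lemma:contract}
Let $\mathcal M$ be a collection of tensors in the spaces $V^{\otimes i}$
which is closed under $\Q$-linear combinations, tensor products, permutations
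and contractions. Suppose that $\mathcal M$ contains a generator $\delta$ of
$\wedge^bV$. If a hyperplane $W\subset V$ is a direct sum of supports of
vectors and bivectors in $\mathcal M$, then $W^\perp$ is spanned by a vector
in $\mathcal M$.
\end{lemma}

\begin{proof}
The support of a bivector $\beta$ has even dimension $2r$, and
$\beta^{\wedge r}$ spans its top exterior power. Hence $\mathcal M$ contains a
generator $\omega$ of $\wedge^{b-1}W$. Contract $\delta$ with $\omega$. Up to
a nonzero constant, the resulting vector $v$ satisfies
$\langle v,w\rangle=\langle\delta,\omega\wedge w\rangle$ for all $w\in V$.
The right side vanishes exactly when $w\in W$.
\end{proof}

We will apply this to tensors coming from mixed motives. For a field $L$, let
$D(L)$ be the triangulated category of constructible motives over $L$ with
rational coefficients \cite{Ay, CD}. It is a symmetric monoidal category with
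unit $\one$, and it has a monoidal $l$-adic realization. A variety
$f:Z\to \operatorname{Spec}L$ has a motive $h(Z)=f_*\one$, whose realization
computes $H^*(\bar Z)$. We need the following standard facts.

\begin{enumerate}
\item[(M1)] If $Z$ is smooth, then
$Hom(\one,h(Z)(i)[2i])=CH^i(Z)\otimes\Q$, compatibly with cycle classes. Chow
motives form a full monoidal subcategory of $D(L)$. On any $Z$, a line bundle
has a Chern class $\one\to h(Z)(1)[2]$.

\item[(M2)] A closed cover $Z=Z_1\cup Z_2$ gives a distinguished triangle
$$h(Z)\to h(Z_1)\oplus h(Z_2)\to h(Z_1\cap Z_2)\to h(Z)[1].$$

\item[(M3)] Any finite collection of objects and morphisms of $D(\bar\FF_p)$
is defined over a finite field. A motive over a finite field has a Frobenius
endomorphism, which acts on the realization as the geometric Frobenius.
\end{enumerate}

The last assertion holds because the Frobenius morphism of smooth varieties
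commutes with finite correspondences.

Let $R=W(\bar\FF_p)$ be the ring of Witt vectors, and let $K$ be its fraction
field.

\begin{thm}[Ayoub {\cite[\S10]{Ay}}]\label{thm:ayoub}
There is a monoidal triangulated functor $\Psi:D(K)\to D(\bar\FF_p)$, which
commutes with Tate twists, and which commutes with $l$-adic realization as a
monoidal functor. Let $\X$ be a projective $R$-scheme with generic fiber $X$
and special fiber $X_0$, and let $U\subset X_0$ be an open set along which
$\X$ is smooth over $R$. Then there are morphisms
$$h(X_0)\to\Psi h(X)\to h(U).$$
The first induces the specialization map $sp:H^*(X_0)\to H^*(\bar X)$, and the
composition is restriction.
\end{thm}

Here $\Psi$ is the total nearby motive functor. The two morphisms come from
its relative version, which commutes with proper direct images and smooth
inverse images.

\section{Hilbert schemes of points}

In this section $X$ is a complex surface, $T=T(X)$ and $\tau=\dim T$. If
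$\lambda$ is a partition of $n$ with $a_i$ parts equal to $i$, let
$X^{(\lambda)}=\prod_iS^{a_i}X$.

\begin{thm}[de Cataldo, Migliorini \cite{CM}]\label{thm:cm}
The Chow motive of $X^{[n]}$ is isomorphic to a direct sum, over the
partitions $\lambda$ of $n$, of Tate twists of the motives of
$X^{(\lambda)}$.
\end{thm}

Thus the Hodge conjecture holds for $X^{[n]}$ if and only if it holds for each
$X^{(\lambda)}$.

\begin{thm}\label{thm:hilb}
Let $n_0=\tau(\tau+1)/2$.
\begin{enumerate}
\item If the Hodge conjecture holds for $X^{[n]}$ for one $n\ge n_0$, then
$\delta(X)$ is algebraic.
\item Suppose that $b_1(X)=0$ and that the Hodge group of $T$ is $SO(T)$. Then
the Hodge conjecture holds for $X^{[n]}$ when $n<n_0$. If $\delta(X)$ is
algebraic, it holds for all $X^n$ and all $X^{[n]}$.
\end{enumerate}
\end{thm}

\begin{proof}
We can assume that $\tau>0$. By multiplying or contracting with a basis of
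$NS(X)$, we see that $\delta(X)$ is algebraic if and only if a generator
$\delta_T$ of $\wedge^\tau T$ is algebraic on $X^\tau$. When $n\ge n_0$, there
is a partition $\lambda$ of $n$ into $\tau$ distinct parts. Then
$X^{(\lambda)}=X^\tau$, which gives (1).

For (2), let $O(T)$ act on $H^*(X)$, trivially on the algebraic classes. The
tensor in $T\otimes T$ given by the intersection form is algebraic, because it
differs from the diagonal by a sum of products of algebraic classes. By Weyl's
invariant theory, the $O(T)$-invariant classes on $X^n$ are therefore
algebraic. The Hodge cycles are the $SO(T)$-invariant classes, and these are
generated by the $O(T)$-invariants and $\delta_T$. This is the argument of
\cite[\S3]{A}, and it proves the last assertion.

Now let $n<n_0$. It is enough to show that the character $\det$ of $O(T)$ does
not occur in $H^*(X^{(\lambda)})$. The number $r$ of nonzero $a_i$ is less
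than $\tau$, and $H^*(X^{(\lambda)})$ is a sum of modules
$S^{j_1}T\otimes\dots\otimes S^{j_r}T$. A vector of character $\det$ in such a
module is a polynomial function $f(v_1,\ldots,v_r)$ on $T^r$ which changes
sign under every reflection. General vectors $v_1,\ldots,v_r$ span a proper
nondegenerate subspace, so some reflection fixes all of them. Hence $f=0$.
\end{proof}

The hypothesis of (2) holds for a K3 surface with $End_{HS}(T)=\Q$, by Zarhin
\cite{Z}. It also holds for a very general complete intersection with $p_g>0$,
since the monodromy group is Zariski dense in the orthogonal group of the
primitive cohomology \cite{B}.

\begin{cor}
If $X$ is a very general polarized K3 surface, the Hodge conjecture holds for
$X^{[n]}$ when $n\le230$. It holds for all $n$ if and only if it holds for
$n=231$.
\end{cor}

\begin{cor}\label{cor:D}
The following statements are equivalent.
\begin{enumerate}
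\item The Hodge conjecture holds for all Hilbert schemes of points on a very
general complete intersection surface of each multidegree.
\item The Hodge conjecture holds for all powers of these surfaces.
\item The class $\delta(X)$ is algebraic for every smooth complex complete
intersection surface $X$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine the theorem with lemma~\ref{lemma:spec}.
\end{proof}

\section{Degenerations of complete intersections}

From now on, $k$ is a finite field of odd characteristic $p$, and $F$ denotes
the geometric Frobenius of the current ground field. For a surface $S$ over
$k$, it acts on $H(S)$ by an isometry preserving $T(S)$. Define the
\emph{defect}
$$c(S)=\dim\ker[F^2-1:T(S)\to T(S)].$$
This is the codimension of the span of the divisor classes in the space of
Tate cycles, both taken over the quadratic extension $k_2$ of $k$. It is
unchanged by blowing up a point.

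We will often need to enlarge $k$. Call a finite extension \emph{admissible}
for $S$ if its degree is prime to the order of every root of unity among the
eigenvalues of $F$ on $H(S)$. Such an extension does not change $c(S)$. A
geometrically irreducible variety has points over all extensions of large
degree, and hence over an extension which is admissible for any given finite
set of surfaces. So we are free to make general choices.

\begin{lemma}\label{lemma:pencil}
Let $Y$ be a smooth projective geometrically connected threefold over $k$ with
a Lefschetz pencil $\{Y_t\}$. Suppose that the vanishing part
$Ev\subset H(Y_t)$ has even dimension $N>8$. Then for any $m>0$, there are
infinitely many closed points $t$, of degree prime to $m$, whose Frobenius has
no eigenvalue $\pm1$ on $Ev$.
\end{lemma}

\begin{proof}
The form on $Ev$ is nondegenerate by the hard Lefschetz theorem. Let
$\Gamma\subset O(Ev)$ be the geometric monodromy group, and let $g\in O(Ev)$
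be the image of an element of degree one in the arithmetic fundamental group.
The condition $\det(\gamma^2-1)\neq0$ is open and invariant under conjugation.
By Chebotarev's theorem, applied to $O(Ev)\times\Z/m$, it is enough to find
one $\gamma\in\Gamma g$ which satisfies it.

By Deligne \cite[4.4.1, 4.4.9]{D}, there are two cases. In the first, $\Gamma$
is Zariski dense in $O(Ev)$. Then so is $\Gamma g$, and a general element of
$SO(Ev)$ satisfies the condition because $N$ is even.

In the second case, the vanishing cycles form an irreducible root system of
type $A$, $D$ or $E$ with Weyl group $\Gamma$. Type $E$ is excluded by $N>8$.
Since $g$ is an isometry normalizing $\Gamma$, it is an automorphism of the
root system. In type $A_N$ we have $\Gamma g=\pm\Gamma$, and we take $\gamma$
to be plus or minus a cycle of the odd length $N+1$. In type $D_N$, the coset
$\Gamma g$ consists of the signed permutations whose number of sign changes
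has a given parity. It contains an element with characteristic polynomial
$x^N+1$ or $(x^2+1)(x^{N-2}+1)$.
\end{proof}

The next lemma is a generic linkage in the sense of Peskine and Szpiro
\cite{PS}, chosen so that the residual surface has no defect.

\begin{lemma}\label{lemma:link}
Let $S$ be a surface over $k$ with even topological Euler characteristic.
After an admissible extension, there is a complete intersection
$S\cup S'\subset\PP^n$, where $S'$ is a surface with $c(S')=0$, and $S$ and
$S'$ have normal crossings along a curve $C$.
\end{lemma}

\begin{proof}
Embed $S$ in $\PP^n$ with $n\ge7$ and $n\equiv3\pmod4$. Let $\mathcal N$ be
the normal bundle and $r=n-2$ its rank. Let $P$ be the blow up of $\PP^n$
along $S$, with exceptional divisor $E$ and hyperplane class $H$. Choose a
large even integer $d$. Then $L=dH-E$ is very ample, its sections are the
forms of degree $d$ vanishing on $S$, and these forms generate
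$\mathcal N^*(d)$.

Take $r$ general sections $f_1,\ldots,f_r$ of $L$. The first $r-1$ define a
smooth threefold $Y\subset P$, and all $r$ define a surface $S'\subset Y$
which meets $E$ transversally in a curve $C$. The differentials of the $f_i$
give a map $\phi:\mathcal N\to\mathcal O_S(d)^r$. Matrices of corank at least
$2$ have codimension $4$, so $\phi$ has corank at most $1$ everywhere.
Therefore $C$ maps isomorphically onto the scheme $\det\phi=0$ in $S$. Near a
point of this curve, the ideal $(f_1,\ldots,f_r)$ has the form
\begin{equation}\label{eq:local}
(u_1,\ldots,u_{r-1},xy),
\end{equation}
where $S$ is defined by $u_1=\dots=u_{r-1}=y=0$, and $x|_S$ is a unit times
$\det\phi$. Since $C$ is smooth, the $u_i$, $x$ and $y$ are part of a system
of \'etale coordinates. Thus $S'$ embeds in $\PP^n$, and $S\cup S'$ is a
complete intersection with normal crossings along $C$.

By the weak Lefschetz theorem, $b_1(S')=0$ and $H(Y)$ is spanned by $H$ and
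$E$. So $T(S')$ lies in the vanishing cohomology $Ev=H(Y)^\perp$, which has
dimension $\chi(S')-4$. Here
$$\chi(S')=\int_Pc(T_P)\,L^r(1+L)^{-r},$$
which tends to infinity with $d$. We compute it modulo $2$. Let $\xi=E|_E$. We
have $L\equiv E$, and
$$c(T_P|_E)\equiv(1+\xi)\,c(T_S)\sum_jc_j(\mathcal N)(1+\xi)^{r-j}.$$
Modulo $2$, the classes $\xi^{r-1}$ and $\xi^r$ push forward to $1$ and
$c_1(\mathcal N)$ on $S$. Therefore
$$\chi(S')\equiv\int_E\xi^{r-1}c(T_S)\bigl(1+\xi+c_1(\mathcal N)+c_2(\mathcal N)\bigr)
\equiv c_2(S)+c_2(\mathcal N).$$
As $4$ divides $n+1$, we have $c(\mathcal N)\equiv c(T_S)^{-1}$. Hence
$c_2(\mathcal N)\equiv c_1(S)^2+c_2(S)$, which is even by Noether's formula.
It follows that $\dim Ev$ is even and greater than $8$.

For large $d$, the sections of $L$ generate the $2$-jets at a general point of
$Y$. So some hyperplane section of $Y$ has a nondegenerate quadratic
singularity, and a general pencil is a Lefschetz pencil \cite{K}. Its general
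member has all of the properties above. By lemma~\ref{lemma:pencil}, after an
admissible extension we can choose $S'$ in this pencil so that $F^2-1$ is
invertible on $Ev$.
\end{proof}

\begin{prop}\label{prop:degen}
Let $S$ be a surface over $k$. After an admissible extension of $k$, there is
a projective strictly semistable scheme $\X$ over $W(k)$ such that
\begin{enumerate}
\item the generic fiber is a smooth complete intersection surface,
\item the special fiber is a union of two surfaces $S_1$ and $S_2$ meeting in
a curve $C$,
\item $S_1$ is $S$ or its blow up at a point, and $c(S_2)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Blow up a rational point, if necessary, to get a surface $S_1$ with even Euler
characteristic. Apply lemma~\ref{lemma:link} to it. Fix liftings $\tilde f_i$
of the equations to $W(k)$. Given forms $G_i$ of degree $d$, let $\X'$ be the
scheme defined by the $\tilde f_i+pG_i$. It is flat over $W(k)$, and smooth
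away from $C$.

We can cover $C$ by finitely many open sets on which \eqref{eq:local} holds.
After lifting the coordinates, the ideal of $\X'$ on such a set is
$$(u_1+pg_1,\ldots,u_{r-1}+pg_{r-1},\ xy-pg).$$
Here $(g_1,\ldots,g_{r-1},g)$ is obtained from $(G_1,\ldots,G_r)$ by applying
a fixed invertible matrix of functions and adding a fixed vector. At a given
point of $C$, the vanishing of $g|_C$ to order at least $2$ is therefore a
condition of codimension $2$ on the reductions of the $G_i$. So after an
extension which is admissible for both $S_1$ and $S'$, we can choose the $G_i$
so that $g|_C$ has only simple zeros.

Where $g$ is a unit, $\X'$ is semistable. At a zero of $g|_C$, it is \'etale
locally given by $xy=pz$, and $S'$ is given by $x=p=0$. Let $\X$ be the blow
up of $\X'$ along $S'$. This changes nothing away from these zeros. Over such
a zero, there are two charts. The first has $x=pv$ and $z=vy$, and it is
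smooth over $W(k)$ with coordinates $v,y$. The second has $y=wz$, and it is
given by $xw=p$ in the coordinates $x,w,z$. So $\X$ is strictly semistable.
Its special fiber is $S_1\cup S_2$, where $S_2$ is the blow up of $S'$ at the
zeros. Thus $c(S_2)=c(S')=0$.
\end{proof}

\section{Arithmetic consequences}

\begin{thm}\label{thm:main}
Assume that the Hodge conjecture holds for the Hilbert schemes of points on
very general complex complete intersection surfaces. Then no surface $S$ over
a finite field of odd characteristic has $c(S)=1$.
\end{thm}

By corollary~\ref{cor:D} and lemma~\ref{lemma:spec}, the hypothesis implies
that $\delta$ is algebraic on the generic fiber of the scheme in
proposition~\ref{prop:degen}. So the theorem is a consequence of the next
result, which uses no conjectures.

\begin{prop}\label{prop:key}
Let $\X$ be a projective strictly semistable scheme over $W(k)$, whose special
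fiber $X_0$ is a union of two surfaces $S_1,S_2$ meeting in a curve $C$.
Suppose that the generic fiber $X$ is a surface with $b_1(X)=0$, and that
$\delta(X)$ is algebraic. Then $c(S_1)+c(S_2)\neq1$.
\end{prop}

We fix some notation for the proof. Regard $X$ as a surface over
$K=W(\bar k)[1/p]$. Let $V=H(X)$ and $b=\dim V$. Choose a rational zero cycle
$z$ of degree one on $X$. The projector $\Delta-z\times X-X\times z$ defines a
self dual summand $M$ of $h(X)(1)[2]$, whose realization is $V$ in degree $0$.
Let $N=\Psi(M)$. This is a self dual object of $D(\bar k)$ with the same
realization.

Call a tensor in $V^{\otimes i}$ \emph{motivic} if it is the realization of a
morphism $\one\to N^{\otimes i}$. Motivic tensors are closed under the
operations of lemma~\ref{lemma:contract}. Since $\X$ is semistable,
$Gal(\bar K/K)$ acts unipotently on $V$, and hence trivially on $\wedge^bV$.
By averaging, a generator $\delta$ of $\wedge^bV$ is the class of a cycle
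defined over $K$. This cycle gives a morphism $\one\to M^{\otimes b}$.
Applying $\Psi$ shows that $\delta$ is motivic.

The Mayer--Vietoris sequence
$$H^1(\bar C)(1)\to H(X_0)\to H(S_1)\oplus H(S_2)\to H(C)$$
shows that $H(X_0)=H_-\oplus H_0$, where Frobenius has weight $-1$ on $H_-$
and weight $0$ on $H_0$. Restriction identifies $H_0$ with the space of pairs
$(x_1,x_2)$ such that $x_1\cdot C=x_2\cdot C$. Thus
$$H_0=A\oplus T,\qquad T=T(S_1)\oplus T(S_2),$$
where $A$ consists of the pairs in $NS(S_1)\oplus NS(S_2)$ having equal
degrees on $C$.

\begin{lemma}\label{lemma:weights}
There is an orthogonal decomposition $V=V'\oplus sp(A)\oplus sp(T)$ such that
$V'$ is the support of a motivic bivector. The map $sp:T\to sp(T)$ is an
isometry.
\end{lemma}

\begin{proof}
Let $I=sp(H(X_0))$. The only nonzero higher sheaf of nearby cycles is
$\Q_l(-1)_C$, in degree $1$ \cite{RZ}. So $V/I$ embeds in $H^1(\bar C)$. For a
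lifting of Frobenius to the Galois group of $W(k)[1/p]$, the space $V/I$
therefore has weight $1$, and its dual $I^\perp$ has weight $-1$. Hence
\begin{equation}\label{eq:perp}
I^\perp\subseteq sp(H_-).
\end{equation}

By (M3), the motive $N$, its self duality, and the morphism
$h(\bar X_0)(1)[2]\to N$ of theorem~\ref{thm:ayoub} are defined over an
extension of $k$ of some degree $e$. The Frobenius endomorphism of this model
of $N$ acts on $V$ by an isometry $\Phi$, and $\Phi\circ sp=sp\circ F^e$. By
\eqref{eq:perp} and duality, $\Phi$ has weight $1$ on $V/I$. So
$V=V_-\oplus V_0\oplus V_+$ according to the weights $-1,0,1$ of $\Phi$, and
$V_0=sp(H_0)$. The space $V'=V_-\oplus V_+$ is the orthogonal complement of
$V_0$.

The form on $V$ pulls back to the sum of the two intersection forms on $H_0$.
For this form $T$ is nondegenerate and orthogonal to $A$. This gives the
decomposition and the isometry.

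Let $Q\in\Q[x]$ be the characteristic polynomial of $F^e$ on
$H(S_1)\oplus H(S_2)$. The endomorphism
$$Q(\Phi)\,Q(\Phi^{-1})\,(\Phi-\Phi^{-1})$$
is skew adjoint. It vanishes on $V_0$, and it is invertible on $V'$ because of
the weights. Since $\Phi^{-1}$ is the adjoint of $\Phi$, it comes from an
endomorphism of $N$. The corresponding bivector is therefore motivic.
\end{proof}

\begin{lemma}\label{lemma:A}
The space $sp(A)$ is spanned by motivic vectors.
\end{lemma}

\begin{proof}
The space $A$ is spanned by pairs of line bundles on $\bar S_1$ and $\bar S_2$
with the same degree on $\bar C$. Since $Pic^0(\bar C)$ is torsion, a power of
such a pair glues to a line bundle on $\bar X_0$. Its Chern class is fixed by
a power of Frobenius, so it lies in $H_0$. Now compose the Chern class of (M1)
with $h(\bar X_0)(1)[2]\to N$.
\end{proof}

\begin{lemma}\label{lemma:T}
For $i=1,2$, the space $sp((F^2-1)T(S_i))$ is the support of a motivic
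bivector.
\end{lemma}

\begin{proof}
Take $i=1$, write $S=S_1$, and work over $\bar k$. Let $\varphi$ denote the
Frobenius morphism relative to $k=\FF_q$. Thus $\varphi^*$ acts on $H(S)$ as
$qF$. We first construct an endomorphism of $h(S)$ whose composition with the
restriction $\rho:h(S)\to h(C)$ is zero.

All points of $C$ are rationally equivalent with rational coefficients. So
there is a canonical decomposition
$$h(C)=\one\oplus h^1(C)\oplus\one(-1)[-2],$$
which is preserved by $\varphi^*$. The first component of $\rho$ is the
restriction $o^*$ to a point $o\in C$. The last is the morphism $\gamma_C$,
where $\gamma_D:h(S)\to\one(-1)[-2]$ denotes intersection with a divisor $D$.

Let $P$ be the characteristic polynomial of $\varphi^*$ on $H^1(C)$. The
endomorphisms of $h^1(C)$ are those of the Jacobian up to isogeny, so
$P(\varphi^*)$ vanishes on $h^1(C)$. As $\rho$ commutes with $\varphi^*$, the
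three components of $\rho\circ P(\varphi^*)$ are
$$P(1)\,o^*,\qquad 0,\qquad P(q)\,\gamma_C.$$

Choose $\Q$-divisors $D_j$ and $D_j'$ giving dual bases of $NS(S)$, and let
$$\pi=id-[S]\circ o^*-\sum_j[D_j]\circ\gamma_{D_j'}.$$
Here $[S]:\one\to h(S)$ and $[D_j]:\one(-1)[-2]\to h(S)$ are the cycle
classes. On $H(S)$, the morphism $\pi$ induces the orthogonal projection onto
$T(S)$. We have $o^*\circ\pi=0$. We also have $\gamma_C\circ\pi=\gamma_D$,
where $D=C-\sum(C\cdot D_j)D_j'$. This divisor is numerically trivial. Over
$\bar\FF_p$ it is therefore zero in $Pic(S)\otimes\Q$. Thus
$$\rho\circ P(\varphi^*)\circ\pi=0.$$

By (M2), the morphism $(P(\varphi^*)\circ\pi,0)$ from $h(S)$ to
$h(S_1)\oplus h(S_2)$ lifts to $h(X_0)$. The lifting is defined over a finite
field, so it preserves weights and maps $H(S)$ into $H_0$. Composing it with
the map to $N$ gives a morphism $h(S)(1)[2]\to N$. Its realization is zero
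outside degree $0$, where it is
$$u=sp\circ P(qF)\circ\pi:H(S)\to V.$$
The operator $P(qF)$ is invertible on $T(S)$, since the roots of $P$ have
weight $1$ and the eigenvalues of $qF$ have weight $2$.

Finally, take the graph of $\varphi$ minus its transpose. This is a morphism
$\one\to(h(S)(1)[2])^{\otimes2}$. The component of its class in
$H(S)\otimes H(S)$ is the bivector $\pm q(F-F^{-1})$. The image of this
bivector under $u\otimes u$ is motivic, and its support is
$$sp\bigl(P(qF)(F-F^{-1})T(S)\bigr)=sp\bigl((F^2-1)T(S)\bigr).\qedhere$$
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:key}]
Suppose that $c(S_1)=1$ and $c(S_2)=0$. Then
$$W=V'\oplus sp(A)\oplus sp((F^2-1)T)$$
is a hyperplane in $V$. By lemmas \ref{lemma:weights}, \ref{lemma:A} and
\ref{lemma:T}, it is a direct sum of supports of motivic vectors and
bivectors. Since $F$ is an isometry of $T$, we have
$$W^\perp=sp\bigl(\ker[F^2-1:T\to T]\bigr).$$
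Lemma~\ref{lemma:contract} now gives a nonzero $v\in T(S_1)$ such that $sp(v)$
is the realization of a morphism $\one\to N$.

Let $U=\bar S_1-\bar C$. Compose this morphism with the map
$N\to h(U)(1)[2]$ of theorem~\ref{thm:ayoub}. By (M1), the restriction $v|_U$
is the class of a $\Q$-divisor on $U$. Let $D$ be its closure in $\bar S_1$.
The kernel of $H(S_1)\to H(U)$ is spanned by $[C]$, so $v-[D]$ is a multiple
of $[C]$. Hence $v\in NS(S_1)\cap T(S_1)=0$, which is a contradiction.
\end{proof}

Recall that if the Tate cycles on a surface over a finite field are spanned by
divisors for one $l$, then the Brauer group is finite, and the Picard number
equals the order of the pole of the zeta function at $s=1$ \cite{T, Mi1}. If
this holds over $k_2$, it holds over $k$. In the following corollaries we keep
the hypothesis of theorem~\ref{thm:main}.

\begin{cor}\label{cor:tate}
Let $S$ be a surface over $k$. Suppose that the order of the pole of
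$\zeta(S_{k_2},s)$ at $s=1$ exceeds the Picard number of $S_{k_2}$ by at most
one. Then Tate's conjecture holds for $S$ over $k$ and over $k_2$.
\end{cor}

\begin{proof}
The order of the pole is the multiplicity of $1$ as an eigenvalue of $F^2$ on
$H(S)$. So $c(S)\le1$, and therefore $c(S)=0$.
\end{proof}

For example, let $S\subset\PP^3$ have even degree. Its primitive cohomology
has odd dimension, so $F$ is forced to have an eigenvalue $\pm1$ on it. If
there is just one such eigenvalue, counted with multiplicity, the corollary
produces a curve on $S_{k_2}$ whose class is not a multiple of the plane
section.

\begin{cor}\label{cor:bsd}
Let $B$ be a curve over $k$, and let $J$ be the Jacobian of a curve over
$k(B)$. Suppose that
$$\operatorname{ord}_{s=1}L(J/k_2(B),s)\le\operatorname{rank}J(k_2(B))+1,$$
for instance that the left side equals $1$. Then over both $k(B)$ and
$k_2(B)$, the rank of $J$ equals its analytic rank, the Tate--Shafarevich
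group is finite, and the formula of Birch and Swinnerton-Dyer holds.
\end{cor}

\begin{proof}
Let $S\to B$ be a regular projective model of the curve. The analytic rank of
$J$ minus its rank equals the order of the pole of $\zeta(S,s)$ at $s=1$ minus
the Picard number of $S$. Moreover, the Tate--Shafarevich group of $J$ is
finite if and only if the Brauer group of $S$ is. See \cite{T, U2} for both
facts. Apply them over $k$ and $k_2$, together with corollary~\ref{cor:tate}.
The formula for the leading coefficient then follows from the theorem of Kato
and Trihan \cite{KT}.
\end{proof}

\begin{remark}
The quadratic extension appears because $F-F^{-1}$ vanishes on the eigenspace
for $-1$ as well as on the one for $1$. When the defect is larger than one,
contracting $\delta$ leaves only the top exterior power of the space of
missing Tate cycles. We do not know how to extract individual divisors from
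it.
\end{remark}

\end{document}
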